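\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\Da}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Isotropic planes and correspondences of K3]
{Isotropic planes and correspondences\\ of a K3 surface with itself}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the moduli space of sheaves with an isotropic Mukai vector
$(r,H,s)$ on a K3 surface $X$, where $H\cdot N(X)=\bz$. Nikulin found two
series of conditions on the Picard lattice $N(X)$ which imply $Y\cong X$,
and he showed that they are necessary for general $X$ of Picard number $2$.

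We give a short proof of both directions. The two series turn out to be the
two rulings of the quadric of singular $2\times 2$ matrices, and the
criterion amounts to evaluating one $2\times2$ determinant on each ruling.
We also recover Nikulin's list of the divisors in moduli along which
$Y\cong X$, and the fact that this list is infinite.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex projective K3 surface $X$ with Picard lattice $N(X)$, and
a polarization $H$ of $X$ with $H^2=2rs$ for positive integers $r$, $s$.
Suppose that the isotropic Mukai vector $v=(r,H,s)$ is primitive. By Mukai
\cite{Muk}, the stable sheaves on $X$ with this vector are parametrized by a
second K3 surface $Y$. Throughout the paper
\[
c=\gcd(r,s),\qquad r=ac,\qquad s=bc .
\]
We call $X$ \emph{general} if $\pm1$ are the only isometries of its
transcendental lattice $T(X)$ which preserve $H^{2,0}(X)$.

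One would like to read off from the pair $H\in N(X)$ whether $Y\cong X$. For
$H\cdot N(X)=\bz$ this was done by Madonna and Nikulin \cite{MN1,MN2} when
$r=s$, and by Nikulin \cite{N1} for all $r$ and $s$. Our purpose is to give
a simpler proof of his answer, which is the following.

\begin{mainthm}[Nikulin]\label{t1}
Let $N\subset N(X)$ be a sublattice of rank $2$ with $H\in N$ and
$H\cdot N=\bz$. Suppose that some $h_1\in N$ belongs to one of the two series
\begin{align*}
&\text{$a$-series:}\quad h_1^2=\pm2s,\quad s\mid H\cdot h_1,\quad
 sl_a\nmid H\cdot h_1,\quad h_1/l_b\notin N(X);\\
&\text{$b$-series:}\quad h_1^2=\pm2r,\quad r\mid H\cdot h_1,\quad
 rl_b\nmid H\cdot h_1,\quad h_1/l_a\notin N(X).
\end{align*}
Here $l_a$ and $l_b$ run over all primes with $l_a^2\mid a$ and
$l_b^2\mid b$. Then $Y\cong X$.

Conversely, let $X$ be general of Picard number at most $2$, with
$H\cdot N(X)=\bz$. If $Y\cong X$, then $N=N(X)$ has rank $2$ and contains
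such an element $h_1$.
\end{mainthm}

The second main result of \cite{N1} expresses this in terms of moduli. A
pair $H\in N$ as in Theorem \ref{t1} is determined by $d=-\det N$ and a set
$\overline\mu=\{\mu,-\mu\}\subset(\bz/2rs)^*$; we recall this in Sect.~4.
For $\alpha=\pm1$, let $\Da(r,s;a)^{\overline\mu}_\alpha$ consist of the
positive integers $d\equiv\mu^2 \pmod{4rs}$ for which there are $p,q\in\bz$
with
\begin{equation}\label{pq}
p^2-dq^2=4\alpha r,\quad 2r\mid p-\mu q,\quad \gcd(a,p,q)=1,\quad
2rl_b\nmid p-\mu q
\end{equation}
for all primes $l_b$ as above. Interchanging $(r,a)$ with $(s,b)$ defines
$\Da(r,s;b)^{\overline\mu}_\alpha$.

\begin{mainthm}[Nikulin]\label{t2}
In the moduli space of polarized K3 surfaces $(X,H)$ of degree $2rs$, the
irreducible divisors along which $H\cdot N(X)=\bz$ and $Y\cong X$ correspond
bijectively to the pairs $(d,\overline\mu)$ such that $d$ lies in one of the
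four sets $\Da(r,s;a)^{\overline\mu}_{\pm1}$,
$\Da(r,s;b)^{\overline\mu}_{\pm1}$.

Each of these sets is either empty or infinite. For any $r$ and $s$ there
are infinitely many such divisors.
\end{mainthm}

The proof in \cite{N1} compares the periods of $X$ and $Y$ by means of
discriminant forms. This leads to the equation $x^2-dy^2=4a^2b^2c^2$ with
four arithmetic side conditions. A long analysis of its solutions then
yields \eqref{pq}, and finally $h_1$. Madonna and Nikulin \cite{MN3} later
proved the sufficiency in a second way, by composing four kinds of
isomorphisms between moduli spaces of sheaves. For the necessity they rely
on \cite{N1}.

We obtain both directions from one observation. The lattices $H^2(X,\bz)$
and $H^2(Y,\bz)$ have a common unimodular summand of rank $18$, so the whole
problem lies in $U\oplus U$. There the orthogonal complement of $N$ is
\emph{dual to an isotropic plane}, and this property determines its
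embedding. So we only have to ask whether the same property holds for $Y$.
The isotropic planes of $U\oplus U$ form two families, and these give the
$a$-series and the $b$-series. No discriminant forms, no analysis of the
above equation and no auxiliary moduli spaces are needed. Theorem \ref{t1}
is deduced from three classical results, on which the earlier proofs also
rest: the Global Torelli Theorem, Mukai's description of $H^2(Y,\bz)$, and
the analogue of Witt's theorem for the K3 lattice.

Several ingredients have appeared before. The vectors $e$, $f$ of Sect.~2.1
are used, up to sign, in \cite[proof of Theorem 3.1]{MN3}. That the
conditions involving $l_a$ and $l_b$ hold automatically was noticed in
\cite[Remark 2.1]{MN3}. The binary forms \eqref{Q} occur in
\cite[Lemma 4.1]{N3}, where they restate the criterion after it has been
proved; here they arise directly and provide the proof. Attaching binary
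forms to a pair of integral $2\times2$ matrices is the construction behind
Bhargava's cubes \cite{Bh} (see also \cite{AFMW}), although we use no result
on composition of forms.

\section{Notation and classical facts}

\subsection{Lattices}
We write $[z_1,\dots,z_n]$ for the $\bz$-span of $z_1,\dots,z_n$, and
$\oplus$ for orthogonal sums. A \emph{standard basis} of the hyperbolic
plane $U$ is a basis $e,f$ with $e^2=f^2=0$ and $e\cdot f=1$. A sublattice
is \emph{primitive} if the quotient by it is torsion free. An
\emph{isotropic plane} is a primitive sublattice of rank $2$ on which the
form vanishes identically. Note that an isometric embedding between
non-degenerate lattices of equal rank and equal determinant is surjective.

The K3 lattice is $U\oplus U\oplus L$, where $L=U\oplus E_8(-1)^{\oplus2}$.
The analogue of Witt's theorem \cite[Theorem 1.14.4]{N0} gives:

\smallskip\noindent
(W) \emph{Any two primitive embeddings of an even lattice of signature
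$(1,1)$ into the K3 lattice differ by an isometry of the K3 lattice.}

\subsection{K3 surfaces}
For a projective K3 surface $X$, the lattice $H^2(X,\bz)$ is isometric to
the K3 lattice, and $N(X)$ is hyperbolic. The transcendental lattice
$T(X)=N(X)^\perp$ is the smallest primitive sublattice whose
complexification contains $H^{2,0}(X)$. A \emph{Hodge isometry} is an
isometry which respects the lines $H^{2,0}$. The Global Torelli Theorem
\cite{PS} gives:

\smallskip\noindent
(T) \emph{Projective K3 surfaces $X$, $Y$ are isomorphic if and only if
there is a Hodge isometry $\phi\colon H^2(X,\bz)\to H^2(Y,\bz)$. For any
such $\phi$ there are a sign and a product $w$ of reflections in
$(-2)$-classes of $N(X)$ such that $\pm w\phi^{-1}$ is induced by an
isomorphism.}

\smallskip
The Mukai lattice of $X$ is $H^*(X,\bz)=\bz\times H^2(X,\bz)\times\bz$ with
the product
\[
(m,z,n)\cdot(m',z',n')=z\cdot z'-mn'-nm' .
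\]
We identify $z\in H^2(X,\bz)$ with $(0,z,0)$. As usual, stability in the
definition of $Y$ refers to an ample class which is generic for $v$. Mukai's
theorem (\cite{Muk}; see also \cite[Chapter 10]{Huy}) reads:

\smallskip\noindent
(M) \emph{$Y$ is a projective K3 surface, and there is an isometry
$H^2(Y,\bz)\cong v^\perp/\bz v$ under which $H^{2,0}(Y)$ is the image of
$H^{2,0}(X)$.}

\section{The periods of $X$ and $Y$}

In this section and in Sect.~3.1, $N=[H,D]$ is any primitive sublattice of
rank $2$ in $N(X)$ having $H$ as a basis vector. It has signature $(1,1)$.
We put
\begin{equation}\label{gram}
H\cdot D=k,\qquad D^2=2t .
\end{equation}

\subsection{Coordinates}
By (W), we can write $H^2(X,\bz)=M\oplus L$, where
$M=[e_1,f_1]\oplus[e_2,f_2]$ is a sum of two hyperbolic planes with standard
bases, in such a way that
\begin{equation}\label{HD}
H=e_1+rsf_1,\qquad D=kf_1+e_2+tf_2 .
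\end{equation}
Indeed, these two vectors have the required products, and with $f_1,f_2$
they form a basis of $M$. Solving $z\cdot H=z\cdot D=0$, we find
$N^\perp=[u_1,u_2]\oplus L$, where
\begin{equation}\label{u}
u_1=e_1-rsf_1-kf_2,\qquad u_2=e_2-tf_2 .
\end{equation}
The vectors $u_1,u_2,f_1,f_2$ form a basis of $M$, and
\begin{equation}\label{dual}
f_i\cdot f_j=0,\qquad f_i\cdot u_j=\delta_{ij}.
\end{equation}

Now put $e=(-1,-sf_1,0)$ and $f=(0,rf_1,1)$. The pairs $(v,f_1)$, $(e,f)$
and $(e_2,f_2)$ are standard bases of three hyperbolic planes, orthogonal to
each other and to $L$. Their sum with $L$ is unimodular of rank $24$, so it
is all of $H^*(X,\bz)$. Hence (M) gives
\[
H^2(Y,\bz)=M'\oplus L,\qquad M'=[e,f]\oplus[e_2,f_2].
\]
The lattice $N^\perp\subset H^2(X,\bz)$ lies in $v^\perp$. Reduction modulo
$v$ is therefore an isometric embedding $\pi\colon N^\perp\to H^2(Y,\bz)$.
It is the identity on $L$, and it takes $H^{2,0}(X)$ to $H^{2,0}(Y)$. Since
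$e_1-rsf_1=v+re-sf$, the vectors $u_i'=\pi(u_i)$ are
\begin{equation}\label{u'}
u_1'=re-sf-kf_2,\qquad u_2'=e_2-tf_2 .
\end{equation}

\subsection{A criterion in terms of isotropic planes}
For an isotropic plane $P=[g_1,g_2]\subset M'$ we set
\[
\Delta(P)=\det(g_i\cdot u_j').
\]
Up to sign, this number does not depend on the basis of $P$.

\begin{proposition}\label{crit}
If $M'$ contains an isotropic plane $P$ with $\Delta(P)=\pm1$, then
$Y\cong X$. The converse holds if $N=N(X)$ and $X$ is general.
\end{proposition}

\begin{proof}
If $\Delta(P)=\pm1$, then $P$ has a basis $w_1,w_2$ with
$w_i\cdot u'_j=\delta_{ij}$. Define $\phi\colon H^2(X,\bz)\to H^2(Y,\bz)$ by
\begin{equation}\label{phi}
\phi(u_i)=u_i',\qquad \phi(f_i)=w_i,\qquad \phi|_L=\mathrm{id}.
\end{equation}
By \eqref{dual}, $\phi$ preserves products. It is surjective because both
lattices are unimodular of rank $22$. It extends $\pi$, so it is a Hodge
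isometry, and $Y\cong X$ by (T).

Conversely, let $N=N(X)$, so that $N^\perp=T(X)$. Let $X$ be general, and
let $\phi\colon H^2(X,\bz)\to H^2(Y,\bz)$ be a Hodge isometry. By the
minimality of $T(Y)$, the space $\pi(T(X))\otimes\bq$ contains
$T(Y)=\phi(T(X))$. The ranks are equal and $T(Y)$ is primitive, so
$\pi(T(X))\subset T(Y)$. Thus $\phi^{-1}\pi$ is an isometric embedding of
$T(X)$ into itself, hence an isometry, and it preserves $H^{2,0}(X)$. It
therefore equals $\pm1$. Changing the sign of $\phi$ if necessary, we may
assume that $\phi$ extends $\pi$. Then $\phi$ is the identity on $L$, and so
$\phi(M)=M'$. By \eqref{dual}, $P=[\phi(f_1),\phi(f_2)]$ is an isotropic
plane in $M'$ with $\Delta(P)=1$.
\end{proof}

\section{The $a$-series and the $b$-series}

\subsection{The two rulings}
Introduce the binary forms
\begin{equation}\label{Q}
Q_a(x,y)=rx^2+kxy+sty^2,\qquad Q_b(x,y)=sx^2+kxy+rty^2 .
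\end{equation}

\begin{lemma}\label{rulings}
The isotropic planes of $M'$ are
\[
P_a(x,y)=[\,xf-ye_2,\ xf_2+ye\,],\qquad
P_b(x,y)=[\,-xe-ye_2,\ xf_2-yf\,],
\]
where $x,y$ are coprime integers. In these bases,
$\Delta(P_a(x,y))=Q_a(x,y)$ and $\Delta(P_b(x,y))=Q_b(x,y)$.
\end{lemma}

\begin{proof}
Identify $M'$ with the group of integral $2\times2$ matrices by
\[
z=z_1e+z_2f+z_3e_2+z_4f_2\ \longmapsto\
\begin{pmatrix}z_2&z_4\\-z_3&z_1\end{pmatrix}.
\]
Then $z^2=2\det z$. The lattice $P_a(x,y)$ consists of the matrices whose
columns are multiples of $(x,y)^{T}$, and $P_b(x,y)$ of those whose rows are
multiples of $(-y,x)$. So both are isotropic planes. Conversely, a basis of
an isotropic plane consists of two matrices $\xi_1\eta_1^T$, $\xi_2\eta_2^T$
of rank one, where $\xi_i,\eta_i$ are column vectors, and
\[
0=\det(\xi_1\eta_1^T+\xi_2\eta_2^T)=\det(\xi_1,\xi_2)\det(\eta_1,\eta_2).
\]
Hence either $\xi_1,\xi_2$ or $\eta_1,\eta_2$ are proportional. The plane is
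then contained in some $P_a(x,y)$ or $P_b(x,y)$, and equals it by
primitivity. Finally, by \eqref{u'}, the matrices $(g_i\cdot u_j')$ for the
two families are
\begin{equation}\label{G}
\begin{pmatrix}rx+ky&ty\\-sy&x\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}sx+ky&ty\\-ry&x\end{pmatrix}.
\end{equation}
Their determinants are $Q_a(x,y)$ and $Q_b(x,y)$.
\end{proof}

If $Q_a(x,y)$ or $Q_b(x,y)$ equals $\pm1$, then $x$ and $y$ are coprime. So
Proposition \ref{crit} and Lemma \ref{rulings} together give

\begin{theorem}\label{forms}
If $Q_a$ or $Q_b$ represents $1$ or $-1$ over $\bz$, then $Y\cong X$. The
converse holds if $N=N(X)$ and $X$ is general.
\end{theorem}

The condition $H\cdot N=\bz$ has not been used so far. Thus, for primitive
$H$, we have also obtained the rank $2$ criterion of the sequel \cite{N2},
in the form given in \cite[Lemma 4.1]{N3}.

\subsection{Proof of Theorem \ref{t1}}
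In the first part of the theorem we may replace $N$ by its primitive closure
in $N(X)$. In the second part, $N=N(X)$ has rank $2$, because all products
in an even lattice of rank $1$ are even. In both cases $H\cdot N=\bz$ shows
that $H$ is primitive. So $N=[H,D]$ as in \eqref{gram}, and
$\gcd(k,2rs)=1$.

By Theorem \ref{forms} and the symmetry between $r$ and $s$, it is enough to
check that $N$ contains an element of the $a$-series if and only if $Q_a$
represents $1$ or $-1$. We have $H\cdot(xH+nD)=2rsx+kn$, and this is
divisible by $s$ exactly when $s\mid n$. Hence the elements $h_1\in N$ with
$s\mid H\cdot h_1$ are the $h_1=xH+syD$ with $x,y\in\bz$. For them
\begin{equation}\label{h1}
h_1^2=2s\,Q_a(x,y),\qquad H\cdot h_1=s(2rx+ky).
\end{equation}
So the first two conditions of the $a$-series say that $Q_a(x,y)=\pm1$. This
equation implies
\begin{equation}\label{coprime}
\gcd(x,sy)=1,\qquad\gcd(y,r)=1 .
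\end{equation}
Then $h_1$ is primitive in $N$, hence in $N(X)$, and $2rx+ky$ is prime to
$r$. Thus the other two conditions hold automatically. Theorem \ref{t1} is
proved.\qed

\begin{remark}
The surface $Y$ carries the class $h=(-a,0,b)=ae+bf$, and
\cite[(3.1.63), (3.1.64)]{N1} identifies the pair $(Y,h)$. This supplement
also follows from \eqref{phi}. Let $Q_a(x,y)=\alpha=\pm1$, and let $g_1,g_2$
be the above basis of $P_a(x,y)$. Inverting the first matrix in \eqref{G},
we get
\[
w_1=\alpha(xg_1-tyg_2),\qquad w_2=\alpha\bigl(syg_1+(rx+ky)g_2\bigr).
\]
The vector $ch=re+sf$ is orthogonal to $\pi(N^\perp)$, so
$z=\phi^{-1}(ch)$ lies in $N$. By \eqref{HD}, its coordinates in the basis
$H,D$ are $z\cdot f_i=ch\cdot w_i$. Since $ch\cdot g_1=rx$ and
$ch\cdot g_2=sy$, we obtain, using \eqref{h1},
\[
z=\alpha(rx^2-sty^2)H+\alpha sy(2rx+ky)D=-H+\frac{2\,H\cdot h_1}{h_1^2}\,h_1 .
\]
For the $b$-series one has $ch\cdot g_1=-sx$ and $ch\cdot g_2=-ry$, and the
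last expression equals $-z$. In both cases (T) gives
$(Y,h)\cong(X,\pm w(z/c))$, where $w$ is a product of $(-2)$-reflections.
\end{remark}

\section{Divisors in the moduli of $(X,H)$ along which $Y\cong X$}

Here we prove Theorem \ref{t2}. Consider abstract pairs $H\in N$, where $N$
is an even lattice of signature $(1,1)$, $H^2=2rs$ and $H\cdot N=\bz$. In a
basis $H,D$ as in \eqref{gram}, put
\[
d=-\det N=k^2-4rst,\qquad \mu=k \bmod 2rs\ \in(\bz/2rs)^* .
\]
The other choices of $D$ are $\pm D+mH$, and they replace $k$ by
$\pm k+2rsm$. So the pairs $H\in N$ are classified by $(d,\overline\mu)$,
subject only to $d>0$ and $d\equiv\mu^2\pmod{4rs}$. These are the invariants
of \cite{N1}, since $\delta=2rsD-kH$ generates $H^\perp\subset N$ and
$D=(kH+\delta)/2rs$.

Like \cite{N1}, we use the following standard facts on moduli of lattice
polarized K3 surfaces (see \cite{N0,Dol}). The surfaces $(X,H)$ admitting a
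primitive embedding $N\subset N(X)$ which respects $H$ form an irreducible
divisor $\M(d,\overline\mu)$ in the moduli space. A very general member of
this divisor has $N(X)=N$ and is general in our sense. In particular,
different invariants give different divisors. (We allow $H$ to be nef and
big here; ampleness of $H$ was not used above. This matters only for
$rs=d=1$, when $\delta^2=-2$.)

An irreducible divisor along which $H\cdot N(X)=\bz$ is covered by the
countably many divisors $\M(d,\overline\mu)$, so it is one of them. By
Theorem \ref{forms}, we have $Y\cong X$ along $\M(d,\overline\mu)$ if and
only if $Q_a$ or $Q_b$ represents $1$ or $-1$. Therefore Theorem \ref{t2}
follows from the next lemma.

\begin{lemma}
Let $\alpha=\pm1$. The following statements hold, and so do their analogues
for the $b$-series.

{\rm(i)} Let $d=k^2-4rst>0$ and $k\equiv\mu\pmod{2rs}$. Then
$d\in\Da(r,s;a)^{\overline\mu}_\alpha$ if and only if $Q_a$ represents
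$\alpha$.

{\rm(ii)} If $\Da(r,s;a)^{\overline\mu}_\alpha$ is not empty, then it is
infinite.

{\rm(iii)} For $\mu=1$, the set $\Da(r,s;a)^{\overline\mu}_\alpha$ is not
empty.
\end{lemma}

\begin{proof}
(i) The pairs with $2r\mid p-kq$ are $(p,q)=(2rx+ky,\,y)$, where
$x,y\in\bz$. For them $p^2-dq^2=4rQ_a(x,y)$. If $Q_a(x,y)=\alpha$, then the
last two conditions in \eqref{pq} follow from \eqref{coprime}, because $q=y$
and $p-kq=2rx$.

(ii) Suppose that $rx^2+kxy+sty^2=\alpha$. For $m\in\bz$, the substitution
\[
k\mapsto k+2rsym,\qquad t\mapsto t-2rxm
\]
preserves both this equation and $\mu$. It replaces $d$ by
$d+4rspm+(2rsqm)^2$, with $p,q$ as in (i). Since $(p,q)\ne(0,0)$, these
numbers are not bounded above.

(iii) Take $k=1$, $t=0$ and $(x,y)=(1,\alpha-r)$. Then $d=1$ and
$Q_a(x,y)=\alpha$.
\end{proof}

In particular, each of the two series, with either sign, gives infinitely
many divisors for all $r$ and $s$. The parity assumptions made for the
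individual series in \cite[Theorem 4.7]{N1} can thus be dropped.

\begin{thebibliography}{99}

\bibitem{AFMW} M.~Aka, P.~Feller, A.~B.~Miller and A.~Wieser,
\emph{Seifert surfaces in the four-ball and composition of binary quadratic
forms}, arXiv:2311.17746.

\bibitem{Bh} M.~Bhargava, \emph{Higher composition laws I: A new view on
Gauss composition, and quadratic generalizations}, Ann. of Math.
\textbf{159} (2004), 217--250.

\bibitem{Dol} I.~V.~Dolgachev, \emph{Mirror symmetry for lattice polarized
K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{MN1} C.~Madonna and V.~V.~Nikulin, \emph{On a classical
correspondence between K3 surfaces}, arXiv:math/0206158.

\bibitem{MN2} C.~Madonna and V.~V.~Nikulin, \emph{On a classical
correspondence between K3 surfaces II}, arXiv:math/0304415.

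\bibitem{MN3} C.~G.~Madonna and V.~V.~Nikulin, \emph{On correspondences of a
K3 surface with itself. III}, arXiv:math/0606239. See also Part IV,
arXiv:math/0606289, and \emph{Explicit correspondences of a K3 surface with
itself}, Izv. Math. \textbf{72} (2008), 497--508.

\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces
I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst.
Fund. Res. Stud. Math. \textbf{11}, 1987, 341--413.

\bibitem{N0} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some
of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{N1} V.~V.~Nikulin, \emph{On correspondences of a K3 surface with
itself. I}, Trudy Mat. Inst. Steklova \textbf{246} (2004), 217--239;
arXiv:math/0307355.

\bibitem{N2} V.~V.~Nikulin, \emph{On correspondences of a K3 surface with
itself. II}, arXiv:math/0309348.

\bibitem{N3} V.~V.~Nikulin, \emph{Correspondences of a K3 surface with
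itself via moduli of sheaves. I}, arXiv:math/0609233.

\bibitem{PS} I.~I.~Piatetski-Shapiro and I.~R.~Shafarevich, \emph{A Torelli
theorem for algebraic surfaces of type K3}, Math. USSR Izv. \textbf{5}
(1971), 547--588.

\end{thebibliography}

\end{document}
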